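\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newtheorem{Ex}[Df]{Example}

\newcommand{\Bdm}{{\it Proof.}\ }
\newcommand{\Edm}{\rule{2mm}{2mm}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Graded Calabi-Yau algebras need not be domains, nor prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reyes and Rogalski have raised two problems on the zero divisors of graded Calabi-Yau algebras:
is such an algebra a domain when it is connected and Koszul, and is it prime when it is
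indecomposable? In this paper, we answer both in the negative. We write down homogeneous potentials
of every degree at least 3 which define connected 3-Calabi-Yau algebras with non-zero nilpotent
elements. Next we construct from $\mathfrak{sl}_2$ an indecomposable Koszul 5-Calabi-Yau algebra of
Gelfand-Kirillov dimension 5 which is not prime.
\end{abstract}

\section{Introduction}

A homologically smooth algebra $A$ is $d$-Calabi-Yau in the sense of Ginzburg~\cite{gin} when
$\mbox{H}^i(A,A\otimes A)$ vanishes for $i\neq d$ and is isomorphic to the bimodule $A$ for $i=d$. It is
twisted Calabi-Yau when an invertible bimodule is allowed in place of $A$. A connected graded algebra
is twisted Calabi-Yau exactly when it is AS-Gorenstein of finite global dimension~\cite{rrz}. These
algebras are regarded as non-commutative polynomial rings, and Artin, Tate and Van den Bergh
conjectured that those of polynomial growth are domains~\cite{atv}. This is known in dimension at most
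3, for noetherian algebras of dimension 4~\cite{atv}, and for noetherian Auslander regular
algebras~\cite{lev}. In dimension 2 no growth condition is needed, by a theorem of Zhang~\cite{zha}.

Refining a method of Guo~\cite{guo}, Reyes and Rogalski have studied the question without any growth
or noetherian assumption~\cite{rr}. They prove that a finitely generated connected Koszul algebra $A$
is a domain if and only if $A^!$ satisfies what they call the Koszul syzygy condition (Theorem 1.3
in~\cite{rr}). Their introduction puts forward the two following problems, hoping for a positive answer
to the first and expecting one to the second.

\smallskip
(A) Does every connected Koszul Frobenius algebra satisfy the Koszul syzygy condition? In view
of~\cite{smi}, this amounts to asking whether every connected Koszul twisted Calabi-Yau algebra is a
domain.

(B) Is every indecomposable graded twisted Calabi-Yau algebra prime?
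\smallskip

They answer (B) positively in dimension 2, for quivers in which at least two arrows start from each
vertex. Our main results are the two theorems below, proved in Sections 2 and 4 respectively. They show
that both answers are negative, already without twist. The ground field $k$ is always of
characteristic zero.

\begin{Te} \label{mainA}
For any $N\geq 2$ and $n\geq 6$, let $A$ be the connected graded algebra in the $n$ generators
$x,y,z,q,p_1,\ldots,p_{n-4}$ derived from the potential
\begin{equation} \label{pot}
w=zxy^{N-1}+\sum_{1\leq i\leq n-4}p_i^2\,y^{N-1}+xp_1q^{N-1}+p_2\,q^{N}.
\end{equation}
Then $A$ is $N$-Koszul and 3-Calabi-Yau, and $y^{N-1}x$ is a non-zero element of $A$ whose square is
zero.
\end{Te}

\begin{Te} \label{mainB}
There is an indecomposable Koszul algebra $\Pi$, defined by a quiver with ten vertices, which is
5-Calabi-Yau of Gelfand-Kirillov dimension 5, and in which two vertex idempotents $\eps_0$ and $\eps_1$
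satisfy
$$\eps_0\,\Pi\,\eps_1=\eps_1\,\Pi\,\eps_0=0.$$
In particular, $\Pi$ is not prime.
\end{Te}

We start from an idea of Berger and Solotar~\cite{bs}. When the relations are the linearly independent
derivatives of a potential, the expected bimodule resolution is self-dual by construction, and the
3-Calabi-Yau property follows from Koszulity and a count of dimensions. They apply this to Ore
extensions of non-commutative quadrics, which are domains. However nothing in their criterion prevents
a relation from being a product. We impose the relation $u=xy^{N-1}$ by means of a term $zu$, as Berger
and Pichereau did for a quadric~\cite{bp}. The other terms of (\ref{pot}) serve only to make the count
come out right.

In higher dimension, the passage from $u$ to $zu$ is replaced by Keller's Calabi-Yau
completion~\cite{kel}. There again the duality is built in, and one only has to exclude higher homology.
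In Section 3, we give conditions under which new vertices can be attached to an algebra without
creating such homology in its completion, and without creating any non-zero path from one new vertex to
another. In Section 4, we fulfil these conditions thanks to the vanishing of the cohomology of
$\mathfrak{sl}_2$ with coefficients in a non-trivial simple finite-dimensional module.

Adjoining a central variable preserves Koszulity and indecomposability, and increases by one both the
Calabi-Yau dimension and the Gelfand-Kirillov dimension. So the two theorems have the following
consequence.

\begin{Cr} \label{cormain}
For any $d\geq 3$, there is a connected Koszul $d$-Calabi-Yau algebra which is not a domain. For any
$d\geq 5$, there is an indecomposable Koszul $d$-Calabi-Yau algebra of Gelfand-Kirillov dimension $d$
which is not prime.
\end{Cr}

By Zhang's theorem, the bound $d\geq 3$ is optimal. The closest earlier negative result that we know
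concerns another ring-theoretic property: G\'elinas has obtained non-coherent Koszul AS-Gorenstein
algebras of each finite global dimension at least 4 (Section 6.2 in~\cite{gel}). Let us stress that we
do not decide the conjecture of Artin, Tate and Van den Bergh, since the algebras of Theorem~\ref{mainA}
have exponential growth and $\Pi$ is not connected graded. What we show is that it fails if the growth
condition is dropped, and that its analogue for quivers fails even with polynomial growth.

\section{3-Calabi-Yau potential algebras with zero divisors}

Let $V$ be a vector space with basis $x_1,\ldots,x_n$, where $n\geq 2$, and let $N\geq 2$. A homogeneous
potential of degree $N+1$ is an element $w$ of degree $N+1$ in $T(V)/[T(V),T(V)]$. Its cyclic
derivatives are defined on monomials by $\partial_{x_i}(p)=\sum_{p=ux_iv}vu$, and its cyclic sum $c(w)$
is obtained by replacing each monomial with the sum of its $N+1$ rotations. If $w\neq 0$, then
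$c(w)\neq 0$. Let $R\subseteq V^{\otimes N}$ be the space spanned by the $\partial_{x_i}(w)$. The algebra
derived from $w$ is $A(w)=T(V)/I(R)$, where $I(R)$ is the two-sided ideal generated by $R$. The Euler
relation $\sum_i\partial_{x_i}(w)x_i=\sum_ix_i\partial_{x_i}(w)=c(w)$ gives
\begin{equation} \label{euler}
c(w)\in (R\otimes V)\cap(V\otimes R).
\end{equation}
Recall that $A(w)$ is $N$-Koszul when the successive terms of the minimal resolution of $k$ are generated
in degrees $0,1,N,N+1,2N,\ldots$~\cite{ber}. We shall use the following criterion (Theorem 1.1
in~\cite{bs}).

\begin{Te}[Berger-Solotar] \label{crit}
Assume that $A(w)$ is $N$-Koszul. Then it is 3-Calabi-Yau precisely when its Hilbert series equals
$(1-nt+nt^N-t^{N+1})^{-1}$.
\end{Te}

Choose a total order on the generators and order the monomials by length, then lexicographically from
the left. Assume that each $\partial_{x_i}(w)$ is non-zero, and denote by $m_i$ the greatest monomial
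occurring in it.

\begin{Df}
An overlap of $w$ is a triple $(a,b,c)$ of non-empty monomials such that $ab=m_i$ and $bc=m_j$ for some
$i$ and $j$. Its length is the length of $abc$.
\end{Df}

The use of leading monomials to produce 3-Calabi-Yau potentials goes back to Bocklandt~\cite{boc}. Here
is the form that we need.

\begin{Po} \label{overlap}
Assume that $m_1,\ldots,m_n$ are pairwise distinct and that $w$ has exactly one overlap $(a,b,c)$. Assume
moreover that this overlap has length $N+1$ and that $ab\neq bc$. Then

(i) the monomials having no $m_i$ as a factor form a basis of $A(w)$,

(ii) $A(w)$ is $N$-Koszul and 3-Calabi-Yau.
\end{Po}
\Bdm
(i) We have $\dim R=n$. By (\ref{euler}), the space $I(R)_{N+1}=R\otimes V+V\otimes R$ has dimension at
most $2n^2-1$. On the other hand, the sets $\{m_ix_j\}$ and $\{x_jm_i\}$ have $n^2$ elements each, and
their only common element is $abc$. Their union consists of $2n^2-1$ leading monomials of elements of
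$I(R)_{N+1}$. Therefore it contains the leading monomial of every non-zero element of $I(R)_{N+1}$.

Now reduce $abc$ completely, starting once with the factor $ab$ and once with the factor $bc$. The
difference of the two results lies in $I(R)_{N+1}$, and none of its monomials has an $m_i$ as a factor.
So this difference is zero. There is no other ambiguity, and (i) follows from the diamond
lemma~\cite{bgm}.

(ii) Set $A=A(w)$. By (i), Anick's resolution~\cite{ani} of the trivial module is free on the chains
formed from $m_1,\ldots,m_n$. In homological degrees 0, 1, 2 and 3, these chains are respectively the
empty word, the $x_i$, the $m_i$, and $abc$. A longer chain would involve three leading monomials, each
overlapping the next. The middle one would then be equal both to $bc$ and to $ab$, which is excluded.
Thus we have an exact sequence
$$0\rightarrow A(-N-1)\longrightarrow A(-N)^n\longrightarrow A(-1)^n\longrightarrow A\longrightarrow
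k\rightarrow 0.$$
This resolution is minimal since $0<1<N<N+1$. Hence $A$ is $N$-Koszul, its Hilbert series is
$(1-nt+nt^N-t^{N+1})^{-1}$, and Theorem~\ref{crit} applies.
\Edm

{\it Proof of Theorem~\ref{mainA}.} Order the generators by
$$z>p_1>\cdots>p_{n-4}>x>y>q.$$
The cyclic derivatives of (\ref{pot}) are listed below, with their leading monomials on the right. Here
$1\leq i\leq n-4$, and $\delta$ is the Kronecker symbol.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{lcl@{\qquad}l}
\partial_z(w)&=&xy^{N-1} & xy^{N-1}\\
\partial_y(w)&=&\sum_{r+s=N-2}\,y^r\,(zx+\sum_jp_j^2)\,y^s & zxy^{N-2}\\
\partial_x(w)&=&y^{N-1}z+p_1q^{N-1} & p_1q^{N-1}\\
\partial_q(w)&=&\sum_{r+s=N-1}q^rp_2q^s+\sum_{r+s=N-2}q^rxp_1q^s & p_2q^{N-1}\\
\partial_{p_i}(w)&=&p_iy^{N-1}+y^{N-1}p_i+\delta_{i1}\,q^{N-1}x+\delta_{i2}\,q^N & p_iy^{N-1}
\end{array}
$$
These $n$ monomials are distinct, and each begins with $x$, $z$ or some $p_i$. The only occurrence of
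one of these letters after the first position is that of $x$ in $zxy^{N-2}$, and the only leading
monomial beginning with $x$ is $xy^{N-1}$. So the only overlap is $(z,\,xy^{N-2},\,y)$, and
Proposition~\ref{overlap} shows that $A$ is $N$-Koszul and 3-Calabi-Yau.

The monomial $y^{N-1}x$ has length $N$ and is not in the right-hand column, so it is non-zero in $A$. Its
square is $y^{N-1}\,\partial_z(w)\,x=0$.
\Edm

Remark that $y$ and $q$ generate a free subalgebra of $A$. So $A$ has exponential growth, and it is not
noetherian~\cite{sz}.

\begin{Ex} \rm
For $N=2$ and $n=6$, the relations of $A$ are
$$xy=0,\qquad zx+p_1^2+p_2^2=0,\qquad yz+p_1q=0,$$
$$p_2q+qp_2+xp_1=0,\qquad p_1y+yp_1+qx=0,\qquad p_2y+yp_2+q^2=0.$$
By~\cite{smi}, $A^!$ is a connected Koszul Frobenius algebra, and its Hilbert series is $1+6t+6t^2+t^3$.
By Theorem 1.3 in~\cite{rr}, it does not satisfy the Koszul syzygy condition. This answers Problem (A).
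\end{Ex}

\begin{Ex} \rm
Three generators suffice when $N=4$. Take $z>x>y$ and
$$w=zx(xy^2+y^2x).$$
The leading monomials of $\partial_z(w)$, $\partial_x(w)$, $\partial_y(w)$ are $x^2y^2$, $zxy^2$, $zx^2y$,
and the only overlap is $(z,\,x^2y,\,y)$. Thus $A(w)$ is 4-Koszul and 3-Calabi-Yau. The elements $x$ and
$xy^2+y^2x$ are non-zero since their degrees are less than 4, and their product $\partial_z(w)$ vanishes.
\end{Ex}

\section{One-point extensions and Calabi-Yau completions}

From now on, modules are right modules, and modules over a finite-dimensional algebra are
finite-dimensional. The $k$-linear dual is denoted by $(-)^{\ast}$. Let $C$ be a finite-dimensional
algebra of finite global dimension and let $D(C)$ be its bounded derived category. We say that an object
of $D(C)$ is a module when its cohomology is concentrated in degree 0. The Nakayama functor
$\nu_C=\RHom_C(-,C)^{\ast}$ is an autoequivalence of $D(C)$, and
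\begin{equation} \label{serre}
\Hom(Y,Z)^{\ast}\cong\Hom(Z,\nu_CY)
\end{equation}
naturally in $Y$ and $Z$. It follows that $\nu_C$ commutes up to isomorphism with every $k$-linear
autoequivalence of $D(C)$.

Fix $m\geq 2$ and set $\sigma_C=\nu_C^{-1}[m]$. Following Herschend, Iyama and Oppermann~\cite{hio}, $C$
is called \emph{$m$-representation infinite} if $\sigma_C^r(C)$ is a module for all $r\geq 0$. Since
$\sigma_C(C)=\RHom_C(C^{\ast},C)[m]$, the global dimension of $C$ is then equal to $m$. In this case,
consider the tensor algebra
$$\Pi(C)=T_C\big(\Ext^m_C(C^{\ast},C)\big)=\bigoplus_{r\geq 0}\Pi(C)_r.$$
For any idempotent $e$ of $C$, we have isomorphisms of $C$-modules
\begin{equation} \label{pieces}
e\,\Pi(C)_r\cong\sigma_C^r(eC).
\end{equation}
The first assertion below is a case of Theorem 4.8 in~\cite{kel} (see also~\cite{mm,hio}), and the second
is part of Theorem B in~\cite{gi}.

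\begin{Te}[Keller, Grant-Iyama] \label{completion}
If $C$ is $m$-representation infinite, then $\Pi(C)$ is $(m+1)$-Calabi-Yau. If moreover $C$ is Koszul,
then $\Pi(C)$ is Koszul for the grading by path length.
\end{Te}

For the rest of this section, $C$ is $m$-representation infinite and we write $\sigma=\sigma_C$.

\begin{Df} \label{iso}
A finite family $(X_i)_{i\in I}$ of $C$-modules is said to be isolated if the following conditions hold
for all $i,j\in I$ and $r\geq 0$.

(a) $\sigma^rX_j$ is a module.

(b) $\RHom_C(X_i,\sigma^rX_j)$ is isomorphic to $k\oplus k[1-m]$ if $r=0$ and $i=j$, and is zero
otherwise.

(c) The cohomology of $\RHom_C(X_i,\sigma^rC)$ is concentrated in degree $m-1$.
\end{Df}

Given such a family, set $E_{i,r}=\Ext_C^{m-1}(X_i,\sigma^rC)$ and form the iterated one-point extension
$$\Lambda=\begin{pmatrix}k^I&\bigoplus_{i\in I}X_i\\0&C\end{pmatrix}.$$
Denote by $\eps_i$ the primitive idempotents of $k^I$ and by $e$ the unit of $C$. Let
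$P_i=\eps_i\Lambda$ and let $S_i$ be its simple top. Viewing $C$-modules as $\Lambda$-modules killed by
the $\eps_i$, we have exact sequences
\begin{equation} \label{ses}
0\rightarrow X_i\longrightarrow P_i\longrightarrow S_i\rightarrow 0.
\end{equation}
Since $C=e\Lambda$ is a projective $\Lambda$-module, $\Lambda$ has finite global dimension, and $D(C)$ is
the full subcategory of $D(\Lambda)$ formed by the objects $Y$ such that $\RHom_\Lambda(P_i,Y)=0$ for all
$i$. Moreover,
\begin{equation} \label{adj}
\RHom_\Lambda(Y,Z)\cong\RHom_C(Y,Ze)\qquad\mbox{for}\ Y\in D(C),\ Z\in D(\Lambda).
\end{equation}
We first compute $\sigma_\Lambda=\nu_\Lambda^{-1}[m]$.

\begin{Lm} \label{triangle}
For any $Z\in D(\Lambda)$, there is a distinguished triangle
$$\bigoplus_{i\in I}\RHom_\Lambda(S_i,Z)[m]\otimes P_i\longrightarrow\sigma_\Lambda Z\longrightarrow
\sigma(Ze)\longrightarrow .$$
\end{Lm}
\Bdm
Let $Z'$ be the cone of the evaluation map
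$$\bigoplus_{i\in I}\RHom_\Lambda(P_i,\nu_\Lambda^{-1}Z)\otimes P_i\longrightarrow\nu_\Lambda^{-1}Z.$$
As $\RHom_\Lambda(P_i,P_j)$ is $k$ for $i=j$ and $0$ otherwise, $Z'$ belongs to $D(C)$. By (\ref{serre})
and (\ref{adj}), we have naturally in $Y\in D(C)$
$$\Hom(Z',Y)\cong\Hom(\nu_\Lambda^{-1}Z,Y)\cong\Hom(Y,Z)^{\ast}\cong\Hom(Y,Ze)^{\ast}\cong
\Hom(\nu_C^{-1}(Ze),Y).$$
Hence $Z'\cong\nu_C^{-1}(Ze)$. Next, $\Lambda\eps_i=k\eps_i$ gives $\nu_\Lambda P_i\cong S_i$, so that
$\RHom_\Lambda(P_i,\nu_\Lambda^{-1}Z)\cong\RHom_\Lambda(S_i,Z)$. It remains to shift by $m$.
\Edm

\begin{Po} \label{extension}
Let $(X_i)_{i\in I}$ be an isolated family and let $r\geq 0$.

(i) $\sigma_\Lambda^rP_j$ is a module, having a filtration with factors
$P_j,\ \sigma X_j,\ldots,\sigma^rX_j$.

(ii) $\sigma_\Lambda^rC$ is a module, having a filtration with factors $\sigma^rC$ and
$E_{i,s}\otimes\sigma_\Lambda^{r-1-s}P_i$, where $i\in I$ and $0\leq s<r$.

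(iii) $\Lambda$ is $m$-representation infinite, and $\eps_j\,\Pi(\Lambda)\,\eps_i=0$ whenever $i\neq j$.
\end{Po}
\Bdm
From (\ref{ses}) and (\ref{adj}), we get the triangle
$$\RHom_\Lambda(S_i,Z)\longrightarrow\RHom_\Lambda(P_i,Z)\longrightarrow\RHom_C(X_i,Ze)\longrightarrow .$$
For $Z\in D(C)$, it gives $\RHom_\Lambda(S_i,Z)[m]\cong\RHom_C(X_i,Z)[m-1]$. For $Z=P_j$, we have
$Ze=X_j$, and when $i=j$ the second arrow sends the identity to the identity. So by (b),
$\RHom_\Lambda(S_i,P_j)[m]$ is $k$ in degree 0 if $i=j$, and it is zero otherwise. Using (b) and (c), we
deduce from Lemma~\ref{triangle} an isomorphism and two triangles:
\begin{gather}
\sigma_\Lambda(\sigma^sX_j)\cong\sigma^{s+1}X_j\qquad(s\geq 1), \label{t1}\\
P_j\longrightarrow\sigma_\Lambda P_j\longrightarrow\sigma X_j\longrightarrow , \label{t2}\\
\bigoplus_{i\in I}E_{i,s}\otimes P_i\longrightarrow\sigma_\Lambda(\sigma^sC)\longrightarrow
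\sigma^{s+1}C\longrightarrow\qquad(s\geq 0). \label{t3}
\end{gather}

(i) For $r\geq 1$, apply $\sigma_\Lambda^{r-1}$ to (\ref{t2}). By (\ref{t1}), we obtain the triangle
$$\sigma_\Lambda^{r-1}P_j\longrightarrow\sigma_\Lambda^rP_j\longrightarrow\sigma^rX_j\longrightarrow .$$
Its outer terms are modules, by induction on $r$ and by (a). Thus it is a short exact sequence of modules.

(ii) For $0\leq s<r$, applying $\sigma_\Lambda^{r-1-s}$ to (\ref{t3}) gives the triangle
$$\bigoplus_{i\in I}E_{i,s}\otimes\sigma_\Lambda^{r-1-s}P_i\longrightarrow
\sigma_\Lambda^{r-s}(\sigma^sC)\longrightarrow\sigma_\Lambda^{r-s-1}(\sigma^{s+1}C)\longrightarrow .$$
The first term is a module by (i), and for $s=r-1$ the third term is the module $\sigma^rC$. We conclude
by descending induction on $s$.

(iii) The first assertion follows from (i) and (ii), because $\Lambda=C\oplus\bigoplus_jP_j$. If
$i\neq j$, then $\eps_i$ kills every factor listed in (i). By (\ref{pieces}), we get
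$\eps_j\,\Pi(\Lambda)_r\,\eps_i\cong(\sigma_\Lambda^rP_j)\eps_i=0$.
\Edm

\section{Kronecker algebras over homogenized $\mathfrak{sl}_2$}

Our aim is now to find an isolated family with two members, for $m=4$. We first construct a
3-representation infinite algebra $B$ and a $B$-module $X$ which is 3-spherical in the sense of Seidel
and Thomas~\cite{st}. The algebra $C$ will be an analogue over $B$ of the Kronecker algebra.

Let $\g=\mathfrak{sl}_2(k)$, let $U$ be its enveloping algebra with coproduct $\Delta$, and let $(U_i)$ be
the usual filtration of $U$, with $U_i=0$ for $i<0$. The Rees algebra $H=\bigoplus_{i\geq 0}U_ih^i$ is
the homogenized enveloping algebra of~\cite{lbs}. The element $h$ is central, regular, of degree 1, and
$H/(h)=\Sym(\g)$. Consequently $H$ is Koszul and AS-Gorenstein of global dimension 4, with
$\Ext_H^4(k,H)=k(4)$. Its Beilinson algebra is
$$B=\{(u_{ij})_{0\leq i,j\leq 3}\ ;\ u_{ij}\in U_{j-i}\}\subseteq M_4(U).$$
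Denote by $e_0,\ldots,e_3$ the diagonal idempotents of $B$. Any graded $H$-module $M$ with
finite-dimensional components has a restriction $\overline{M}=M_0\oplus\cdots\oplus M_3$, which is a
$B$-module, and restriction is exact. Let $O(a)$ be the restriction of $H(a)$, so that
$O(a)e_j=U_{a+j}$. We have $O(-i)=e_iB$ for $0\leq i\leq 3$, and $O(a)=0$ for $a\leq -4$. Let $X$ be the
$B$-module such that $Xe_j=k$ for all $j$, the entries of $B$ acting through the augmentation
$U\rightarrow k$.

If $Y$ is a $B$-module and $W$ is a finite-dimensional $\g$-module, then $Y\otimes W$ is a $B$-module: an
entry $u\in U_{j-i}$ acts from $Ye_i\otimes W$ to $Ye_j\otimes W$ by $\Delta(u)\in U_{j-i}\otimes U$.
This construction is functorial and exact in both variables, and
$(Y\otimes W)\otimes W'=Y\otimes(W\otimes W')$. The map $v\otimes u\mapsto(1\otimes v)\Delta(u)$ goes from
the free $U$-module on the vector space $W$ to $U\otimes W$. It is $U$-linear, it respects the filtrations
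coming from $U$, and it induces the flip on the associated graded spaces. Therefore
\begin{equation} \label{tensorid}
O(a)\otimes W\cong O(a)^{\dim W}.
\end{equation}

Set $\sigma_B=\nu_B^{-1}[3]$. Assertion (i) below is a special case of results of Minamoto and
Mori~\cite{mm}; we include a short proof.

\begin{Lm} \label{base}
(i) For $a\geq -3$, we have $\sigma_BO(a)\cong O(a+4)$.

(ii) For any $W$ as above, we have $\Ext_B^{\bullet}(X,X\otimes W)\cong\emph{H}^{\bullet}(\g,W)$.

(iii) We have $\sigma_BX\cong X$, and $\RHom_B(X,O(a))\cong k[-3]$ for $a\geq -3$.
\end{Lm}
\Bdm
(i) Put $b=a+4\geq 1$, $M=H(b)_{\geq 0}$ and $K=H(b)/M$. The space
$\Tor_i^H(M,k)\cong\Tor_{i+1}^H(K,k)$ vanishes for $i>3$. It lives in degrees $\geq i$ because $M$ lives
in degrees $\geq 0$, and in degrees $\leq i$ because $H$ is Koszul and $K$ lives in degrees $\leq -1$.
So the minimal resolution of $M$ involves only the modules $H(-i)$ with $0\leq i\leq 3$, and restriction
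is fully faithful on these modules. Restricting it, we get a projective resolution of
$\overline{M}=O(b)$. Since $\Hom_H(H(b),H)_{-j}=0$ for $0\leq j\leq 3$, we obtain
$$\RHom_B(O(b),e_jB)\cong\RHom_H(M,H)_{-j}\cong\Ext_H^4(K,H)_{-j}[-3],$$
naturally in $e_jB$. This means that $\nu_BO(b)\cong\overline{K'}[3]$, where
$K'=\Ext_H^4(K,H)^{\ast}$.

By the AS-Gorenstein property, $\Ext_H^4(-,H)^{\ast}$ is an autoequivalence of the category of
finite-dimensional graded $H$-modules, sending $k(i)$ to $k(i-4)$. Thus $K'$ has a simple top, in degree
$4-b$, and it has the same Hilbert series as $K(-4)=H(a)/H(a)_{\geq 4}$. It is therefore a quotient of
$K(-4)$ of the same dimension. Hence $\overline{K'}\cong O(a)$, and $\nu_BO(a+4)\cong O(a)[3]$.

(ii) The Chevalley-Eilenberg differential defines a complex of $B$-modules
\begin{equation} \label{ce}
0\rightarrow{\textstyle\bigwedge^3}\g\otimes e_3B\rightarrow{\textstyle\bigwedge^2}\g\otimes e_2B
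\rightarrow\g\otimes e_1B\rightarrow e_0B\rightarrow X\rightarrow 0,
\end{equation}
in which the exterior powers are merely multiplicity spaces. Its component at $e_j$ has terms
$\bigwedge^i\g\otimes U_{j-i}$. The associated graded complex is the part of degree $\leq j$ of the
augmented Koszul complex of $\Sym(\g)$, so (\ref{ce}) is exact. Applying $\Hom_B(-,X\otimes W)$ to this
projective resolution of $X$ yields the standard cochain complex of $\g$ with coefficients in $W$.

(iii) Applying $\Hom_B(-,e_jB)$ instead, we get the subcomplex with terms
$\bigwedge^i\g^{\ast}\otimes U_{i-j}$ of the cochain complex with coefficients in $U$. Its associated
graded complex is the sum over $j\leq s\leq 3$ of the components
$\big(\bigwedge^i\g^{\ast}\otimes\Sym^{i-s}\g\big)_i$ of the dual Koszul complex. These components are
exact, except for $s=3$. So the cohomology is one-dimensional, spanned by the class of
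$\bigwedge^3\g^{\ast}\otimes 1$ in degree 3.

The entries $1\in U_1$ of $B$ send these classes to one another. The entries belonging to $\g$ kill them:
indeed $\g$ is unimodular, so that the differential maps $\bigwedge^2\g^{\ast}\otimes 1$ onto
$\bigwedge^3\g^{\ast}\otimes\g$. Thus $\nu_BX\cong X[3]$, that is, $\sigma_BX\cong X$. Finally, write
$a=4r-j$ with $r\geq 0$ and $0\leq j\leq 3$. By (i),
$$\RHom_B(X,O(a))\cong\RHom_B(\sigma_B^rX,\sigma_B^r(e_jB))\cong\RHom_B(X,e_jB)\cong k[-3].\quad
\rule{2mm}{2mm}$$

Let $L$ be the two-dimensional simple $\g$-module. Set $L_r=\Sym^rL$ for $r\geq 0$, and $L_{-1}=0$. We
recall from Chapter 7 of~\cite{wei} that
\begin{equation} \label{white}
\mbox{H}^{\bullet}(\g,L_0)\cong k\oplus k[-3],\qquad \mbox{H}^{\bullet}(\g,L_r)=0\ \ \mbox{for}\ r\neq 0.
\end{equation}
Left multiplication makes the $B$-module $B\otimes L$ into a bimodule, and
$Y\otimes_B(B\otimes L)\cong Y\otimes L$. We define
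$$C=\begin{pmatrix}B&B\otimes L\\0&B\end{pmatrix},\qquad\sigma=\nu_C^{-1}[4].$$
The quiver of $C$ is connected, with eight vertices and no oriented cycle, so $C$ has finite global
dimension. A $C$-module is a triple $Z=(Z_1,Z_0,\varphi)$, where $Z_1$ and $Z_0$ are $B$-modules and
$\varphi:Z_1\otimes L\rightarrow Z_0$ is $B$-linear. Complexes of $C$-modules are described in the same
way. For $r\geq 0$, the multiplication $L_{r-1}\otimes L\rightarrow L_r$ defines an exact functor
$$F_r(Y)=(Y\otimes L_{r-1},\ Y\otimes L_r)$$
from $B$-modules to $C$-modules. For $i=0$ or $1$, $F_i$ is left adjoint to the exact functor
$Z\mapsto Z_i$. Hence $C=F_0(B)\oplus F_1(B)$, and
\begin{equation} \label{homF}
\RHom_C(F_iY,F_rY')\cong\RHom_B(Y,Y'\otimes L_{r-i})\qquad(i=0,1,\ \ r\geq 0).
\end{equation}

The next lemma is proved with a reflection functor in the manner of Bernstein, Gelfand and
Ponomarev~\cite{bgp}.

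\begin{Lm} \label{reflection}
For any $Y\in D(B)$ and $r\geq 0$, we have $\sigma F_r(Y)\cong F_{r+2}(\sigma_BY)$.
\end{Lm}
\Bdm
Fix a non-zero skew-symmetric tensor $\omega\in L\otimes L$. It is $\g$-invariant and non-degenerate.
Therefore $\varphi\mapsto\varphi^{\sharp}=(\varphi\otimes 1)\circ(1\otimes\omega)$ is a natural bijection
from $\Hom_B(Z_1\otimes L,Z_0)$ to $\Hom_B(Z_1,Z_0\otimes L)$. For a bounded complex
$Z=(Z_1,Z_0,\varphi)$, set
$$\Phi(Z)=(Z_0,\ \Cone(\varphi^{\sharp}),\ \iota),\qquad\Psi(Z)=(\Cone(\varphi)[-1],\ Z_1,\ \psi).$$
Here $\iota$ is the inclusion of $Z_0\otimes L$ into $\Cone(\varphi^{\sharp})$, and $\psi^{\sharp}$ is the
projection of $\Cone(\varphi)[-1]$ onto $Z_1\otimes L$. Both functors preserve quasi-isomorphisms, shifts
and cones, so they act on $D(C)$.

Up to the usual signs, $\Phi\Psi(Z)$ is obtained from $Z$ by replacing $Z_0$ with the mapping cylinder of
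$\varphi$. The projection of the cylinder onto $Z_0$ restricts to $\varphi$ on $Z_1\otimes L$, so it
defines a natural quasi-isomorphism $\Phi\Psi(Z)\rightarrow Z$. Dually, $\Psi\Phi(Z)$ is obtained by
replacing $Z_1$ with the mapping path complex of $\varphi^{\sharp}$, and the inclusion of $Z_1$ defines a
natural quasi-isomorphism $Z\rightarrow\Psi\Phi(Z)$. Thus $\Phi$ is an autoequivalence of $D(C)$, and it
commutes with $\nu_C$. The exact sequence
$$0\rightarrow L_{r-1}\longrightarrow L_r\otimes L\longrightarrow L_{r+1}\rightarrow 0,$$
whose first map is induced by $\omega$, shows that $\Phi F_r(Y)\cong F_{r+1}(Y)$.

The functor $Z\mapsto Z_0$ has the exact right adjoint $G(Y)=(Y\otimes L,Y,\varphi)$, where
$\varphi^{\sharp}$ is the identity. By (\ref{serre}), we have naturally in $Z\in D(C)$
$$\Hom(Z,\nu_CF_0Y)\cong\Hom(Y,Z_0)^{\ast}\cong\Hom(Z_0,\nu_BY)\cong\Hom(Z,G(\nu_BY)),$$
so that $\nu_CF_0(Y)\cong G(\nu_BY)$. Moreover $\Phi G(Y)\cong(Y,0,0)$, and
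$\Phi(Y,0,0)=F_0(Y)[1]$. Consequently,
$$\nu_CF_{r+2}(Y)\cong\Phi^{r+2}\nu_CF_0(Y)\cong\Phi^{r+2}G(\nu_BY)\cong F_r(\nu_BY)[1].$$
Replacing $Y$ by $\sigma_BY$, we get $\nu_CF_{r+2}(\sigma_BY)\cong F_r(Y)[4]$, which is the assertion.
\Edm

\begin{Po} \label{family}
The algebra $C$ is 4-representation infinite, and the modules $X_0=F_0(X)$ and $X_1=F_1(X)$ form an
isolated family. Moreover, $\dim E_{i,r}=4(4r+3-2i)$.
\end{Po}
\Bdm
By Lemmas~\ref{base} and~\ref{reflection}, we have for any $r\geq 0$
\begin{equation} \label{orbits}
\sigma^rC\cong\bigoplus_{j=0,1}\ \bigoplus_{0\leq s\leq 3}F_{2r+j}\big(O(4r-s)\big),\qquad
\sigma^rX_j\cong F_{2r+j}(X).
\end{equation}
These objects are modules. This proves the first assertion and condition (a) of Definition~\ref{iso}.

By (\ref{homF}) and Lemma~\ref{base}(ii),
$$\Ext_C^{\bullet}(X_i,\sigma^rX_j)\cong\mbox{H}^{\bullet}(\g,L_{2r+j-i}).$$
As $i$ and $j$ belong to $\{0,1\}$, the integer $2r+j-i$ is zero only for $r=0$ and $i=j$. So (b) follows
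from (\ref{white}).

Finally, (\ref{homF}), (\ref{tensorid}) and Lemma~\ref{base}(iii) give for $a\geq -3$
$$\RHom_C\big(X_i,F_{2r+j}(O(a))\big)\cong\RHom_B\big(X,O(a)\otimes L_{2r+j-i}\big)\cong
k^{\,2r+j-i+1}[-3].$$
Summing over the terms of (\ref{orbits}), we obtain (c) and the dimension of $E_{i,r}$.
\Edm

Let $\Lambda$ be the extension of $C$ by $X_0$ and $X_1$, as in Section 3. Its quiver is connected and has
ten vertices.

\begin{Lm} \label{koszul}
The algebra $\Lambda$ is Koszul.
\end{Lm}
\Bdm
The indecomposable projective $\Lambda$-modules are the $F_j(e_iB)$ and the $P_j$, for $0\leq i\leq 3$ and
$j=0,1$. Give the corresponding vertices the heights $i+1-j$ and $-j$ respectively. The difference of
heights defines a non-negative grading of $\Lambda$ whose part of degree 0 is $k^{10}$. We have to check
that each simple module has a linear projective resolution, that is, one in which the height increases by
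one at each step.

The simple $B$-module $k_i$ at $e_i$ has a linear resolution, obtained by restricting the minimal
resolution of the $H$-module $k(-i)$. The module $X$ has the linear resolution (\ref{ce}). Applying the
exact functors $F_0$ and $F_1$, we get linear resolutions of $F_j(k_i)$ and of $X_j$ over $\Lambda$. Now
the simple $\Lambda$-modules are the $F_0(k_i)$, the cokernels of the inclusions
$F_0(k_i)^2\cong F_0(k_i\otimes L)\rightarrow F_1(k_i)$, and the cokernels of the inclusions
$X_j\rightarrow P_j$. In the last two cases, the source is generated one step higher than the target, so
the mapping cone of the resolutions is linear.
\Edm

{\it Proof of Theorem~\ref{mainB}.} By Propositions~\ref{family} and~\ref{extension}, $\Lambda$ is
4-representation infinite, and the algebra $\Pi=\Pi(\Lambda)$ satisfies
$\eps_0\Pi\eps_1=\eps_1\Pi\eps_0=0$. Thus $\Pi\eps_0\Pi$ and $\Pi\eps_1\Pi$ are non-zero ideals whose
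product is zero. By Theorem~\ref{completion} and Lemma~\ref{koszul}, $\Pi$ is 5-Calabi-Yau and Koszul.
A central idempotent of an $\mathbb{N}$-graded algebra has degree 0. Since $\Pi_0=\Lambda$ has a connected
quiver, it follows that $\Pi$ is indecomposable.

It remains to compute the growth. We have $\dim U_a=\binom{a+3}{3}$ and $\dim L_a=a+1$ for $a\geq 0$. By
(\ref{orbits}), $\dim\sigma^rC$ and $\dim\sigma^rX_j$ are polynomials in $r$ of degrees 4 and 1
respectively. By Proposition~\ref{extension}(i), $\dim\sigma_\Lambda^rP_j$ is a polynomial of degree 2.
By Proposition~\ref{extension}(ii),
$$\dim\Pi_r=\dim\sigma^rC+\sum_{i=0,1}\Big(\dim\sigma_\Lambda^rP_i+\sum_{0\leq s<r}\dim E_{i,s}\,
\dim\sigma_\Lambda^{r-1-s}P_i\Big).$$
As $\dim E_{i,s}$ is linear in $s$, the number $\dim\Pi_r$ lies between two positive constant multiples of
$r^4$ for $r\geq 1$. The algebra $\Pi$ is generated by $\Pi_0\oplus\Pi_1$, hence its Gelfand-Kirillov
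dimension is 5.
\Edm

Remark that $\Pi$ is not left noetherian. Otherwise $\eps_0\Pi$ would be a finitely generated left module
over $\eps_0\Pi\eps_0$. But Proposition~\ref{extension}(i) shows that $\eps_0\Pi_r\eps_0$ is
one-dimensional for all $r$, whereas the dimension of $\eps_0\Pi_r$ is unbounded.

The construction of $\Pi$ depends on the presence of idempotents, and we have not determined whether the
algebras of Theorem~\ref{mainA} are prime. Question: is every \emph{connected} graded Calabi-Yau algebra
prime?

\begin{thebibliography}{99}

\bibitem{ani} D. J. Anick, On the homology of associative algebras, \emph{Trans. Amer. Math. Soc.}
\textbf{296} (1986), 641-659.

\bibitem{atv} M. Artin, J. Tate, M. Van den Bergh, Modules over regular algebras of dimension 3,
\emph{Invent. Math.} \textbf{106} (1991), 335-388.

\bibitem{ber} R. Berger, Koszulity for nonquadratic algebras, \emph{J. Algebra} \textbf{239} (2001),
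705-734.

\bibitem{bp} R. Berger, A. Pichereau, Calabi-Yau algebras viewed as deformations of Poisson algebras,
\emph{Algebr. Represent. Theory} \textbf{17} (2014), 735-773.

\bibitem{bs} R. Berger, A. Solotar, A criterion for homogeneous potentials to be 3-Calabi-Yau, arXiv
preprint, March 2012.

\bibitem{bgm} G. M. Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} \textbf{29} (1978),
178-218.

\bibitem{bgp} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, Coxeter functors and Gabriel's theorem,
\emph{Russian Math. Surveys} \textbf{28} (1973), no. 2, 17-32.

\bibitem{boc} R. Bocklandt, Graded Calabi Yau algebras of dimension 3, \emph{J. Pure Appl. Algebra}
\textbf{212} (2008), 14-32.

\bibitem{gel} V. G\'elinas, Contributions to the stable derived categories of Gorenstein rings,
arXiv:2610.32074.

\bibitem{gin} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem{gi} J. Grant, O. Iyama, Higher preprojective algebras, Koszul algebras, and superpotentials,
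\emph{Compos. Math.} \textbf{156} (2020), 2588-2627.

\bibitem{guo} J. Y. Guo, On the primeness of an Artin-Schelter regular Koszul algebra, in
\emph{Representations of algebras and related topics}, Fields Inst. Commun. \textbf{45}, Amer. Math. Soc.,
2005.

\bibitem{hio} M. Herschend, O. Iyama, S. Oppermann, $n$-representation infinite algebras,
\emph{Adv. Math.} \textbf{252} (2014), 292-342.

\bibitem{kel} B. Keller, Deformed Calabi-Yau completions (with an appendix by M. Van den Bergh),
\emph{J. Reine Angew. Math.} \textbf{654} (2011), 125-180.

\bibitem{lbs} L. Le Bruyn, S. P. Smith, Homogenized $\mathfrak{sl}(2)$, \emph{Proc. Amer. Math. Soc.}
\textbf{118} (1993), 725-730.

\bibitem{lev} T. Levasseur, Some properties of non-commutative regular graded rings,
\emph{Glasgow Math. J.} \textbf{34} (1992), 277-300.

\bibitem{mm} H. Minamoto, I. Mori, The structure of AS-Gorenstein algebras, \emph{Adv. Math.}
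\textbf{226} (2011), 4061-4095.

\bibitem{rr} M. L. Reyes, D. Rogalski, The domain and prime properties for Koszul rings and algebras,
arXiv:2407.13119.

\bibitem{rrz} M. L. Reyes, D. Rogalski, J. J. Zhang, Skew Calabi-Yau algebras and homological identities,
\emph{Adv. Math.} \textbf{264} (2014), 308-354.

\bibitem{st} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves,
\emph{Duke Math. J.} \textbf{108} (2001), 37-108.

\bibitem{smi} S. P. Smith, Some finite-dimensional algebras related to elliptic curves, in
\emph{Representation theory of algebras and related topics}, CMS Conf. Proc. \textbf{19} (1996), 315-348.

\bibitem{sz} D. R. Stephenson, J. J. Zhang, Growth of graded Noetherian rings,
\emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 1593-1605.

\bibitem{wei} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press,
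1994.

\bibitem{zha} J. J. Zhang, Non-Noetherian regular rings of dimension 2, \emph{Proc. Amer. Math. Soc.}
\textbf{126} (1998), 1645-1653.

\end{thebibliography}

\end{document}
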